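# Markov chain quasi-Monte Carlo without coupling or contraction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Dick and Owen studied Markov chain Monte Carlo driven by a completely uniformly distributed (CUD) sequence, assuming that the update has a coupling region or is a contraction. We remove both assumptions for piecewise Lipschitz updates on subsets of $\mathbb R^s$. Every limit point $\mu$ of the empirical measures satisfies $\mathrm{KL}(\mu\|\mu P)\le s\Lambda$, where $P$ is the transition kernel and $\Lambda$ is an expansion rate that ignores the jumps of the update. The inequality is sharp. If $\Lambda=0$ and the invariant law is unique, a run is consistent exactly when it is tight. This gives consistency theorems for random walk Metropolis. We also prove a converse for smooth updates, and show that the original contraction theorem is false as stated on unbounded spaces.

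## 1. Introduction

Write an MCMC algorithm as $x_i=\phi(x_{i-1},u_i)$. Markov chain quasi-Monte Carlo replaces the independent uniform inputs $u_i$ by deterministic CUD inputs. The basic question is whether the empirical law of the $x_i$ still converges to the target $\pi$.

### Known results

Finite state spaces were treated by Chentsov [Ch] and Owen and Tribble [OT]. On continuous spaces, Chen, Dick and Owen [CDO] assume a multistep Riemann integrability condition and one of two hypotheses.

- **Coupling** [CDO, Theorem 2]. The map $\phi(\cdot,u)$ is constant for $u$ in a set of positive Jordan measure.
- **Contraction** [CDO, Theorem 4]. The map $\phi(\cdot,u)$ is $\ell(u)$-Lipschitz with $\int\log\ell<0$. This theorem also has moment and measurability conditions, and needs equidistribution in dimensions of order $\log n$.

Chen's thesis [C] has further results of this type, including rates under strong contraction. We rely on the accounts of it in [DRZ, DH]. To our recollection it also treats globally non-expansive updates, which are continuous in the state. Extensions cover multiple-proposal samplers [SC] and contractive Langevin algorithms [Li].

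Dick, Rudolf and Zhu [DRZ] and Dick and Rudolf [DR] need neither coupling nor contraction, but they prove the *existence* of a good driver for a given chain. The recent accounts [O, DDPZ] still cite [CDO] for consistency on continuous spaces.

We know of no earlier CUD consistency theorem that covers random walk Metropolis on a continuous space. Its update is at most two-to-one, so no iterate has a coupling region. It is also discontinuous, so the Lipschitz theorems do not apply.

### What is new

1. **Theorem 1** bounds the error of every piecewise Lipschitz sampler in terms of $\Lambda$. When $\Lambda=0$ it gives a necessary and sufficient condition for consistency. Trajectories need not approach each other, and plain CUD suffices.
2. **Theorem 2** proves that random walk Metropolis is consistent for every CUD driver when the target has bounded support. It also covers the standard class of super-exponential targets on $\mathbb R^s$, under a logarithmic moment condition on the driver that cannot be dropped.
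3. **Theorem 3** shows that the bound is attained for every $s$ and every $\Lambda>0$. For smooth invertible updates it gives a converse to the condition $\Lambda=0$.
4. **Section 6** gives a counterexample to [CDO, Theorem 4] and proves consistency for the probit Gibbs sampler studied there.

The inequality in Theorem 1 is modelled on the invariance principle of Ledrappier [L], Crauel [Cr] and Avila and Viana [AV] for linear and smooth random systems. Lemma 4 adapts the idea that finite automata cannot predict normal sequences [A, SS].

The additional difficulty here is that a deterministic run might spend a positive fraction of its time arbitrarily near the accept/reject boundary. We exclude this with a crude information bound, and then use that bound to prove the sharp one.

## 2. Setting and results

Let $\Omega\subseteq\mathbb R^s$ be open or closed. Let $\mathsf U$ be $(0,1)^d$ or $[0,1]^d$, with Lebesgue measure $\lambda$. Let $\phi:\Omega\times\mathsf U\to\Omega$ be Borel, and let $P(x,\cdot)$ be the law of $\phi(x,U)$ for $U\sim\lambda$. Write $\phi_m(x,\mathbf u)$ for the state after $m$ steps with inputs $\mathbf u=(u_1,\dots,u_m)$. We use $|\cdot|$ for the Euclidean norm, $\mathrm{KL}$ for relative entropy and $\Phi$ for the standard normal distribution function.

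A *driver* is a triangular array $(u_{n,i})_{1\le i\le n}$ in $\mathsf U$, with $n$ ranging over an infinite set. We suppress the row index $n$. The driver is *CUD* if, for each $m$, the empirical law of the blocks $(u_{i+1},\dots,u_{i+m})$, $0\le i\le n-m$, converges weakly to $\lambda^m$. A scalar CUD sequence cut into consecutive $d$-tuples is a CUD driver [CDO, Lemma 6]. All our counterexamples are of this kind.

The *run* from $x_0$ is $x_i=\phi(x_{i-1},u_i)$, with empirical measures $\mu_n=n^{-1}\sum_{i=1}^n\delta_{x_i}$. The run is

- *tight* if $(\mu_n)$ is tight on $\Omega$;
- *consistent* if $\mu_n\to\pi$ weakly;
- *completely consistent* if, for every $m$, the empirical law of $(x_i,u_{i+1},\dots,u_{i+m})$ converges weakly to $\pi\otimes\lambda^m$.

### The general theorem

We make two one-step assumptions.

**(A)** There are Borel maps $g_1,\dots,g_J:\Omega\times\mathsf U\to\mathbb R^s$, called branches, with $\phi(x,u)\in\{g_1(x,u),\dots,g_J(x,u)\}$ everywhere. For all $u$ in a Borel set $G$ of full measure, each $g_j$ is continuous at $(x,u)$ for every $x$, and $g_j(\cdot,u)$ is $L(u)$-Lipschitz. Here $L:\mathsf U\to[1,\infty)$ is Borel and $\int\log L\,d\lambda<\infty$.

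Call $(x,u)$ *decided* if $u\in G$ and $\phi$ agrees with a single branch on a neighbourhood of $(x,u)$ in $\Omega\times\mathsf U$.

**(B)** For each $x$, the pair $(x,u)$ is decided for almost every $u$.

Call $(x,\mathbf u)$ decided if each of its $m$ steps is decided. Put
$$
L_m(\mathbf u)=1\vee\sup_{x:\,(x,\mathbf u)\text{ decided}}\ \limsup_{y\to x}\frac{|\phi_m(y,\mathbf u)-\phi_m(x,\mathbf u)|}{|y-x|},
\qquad
\Lambda=\liminf_{m\to\infty}\frac1m\int\log L_m\,d\lambda^m .
$$
The limsup is $0$ at isolated points, and the integral is an upper integral. Since $L_m\le\prod_kL(u_k)$, we have $0\le\Lambda<\infty$. Only stretching within branches contributes to $\Lambda$.

**Theorem 1.** *Assume (A) and (B), and let the driver be CUD.*

*(a) Every probability measure $\mu$ on $\Omega$ that is a weak limit point of $(\mu_n)$ satisfies*
$$\mathrm{KL}(\mu\,\|\,\mu P^k)\le ks\Lambda\qquad(k\ge1).$$

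*(b) Suppose that $\Lambda=0$ and that $\pi$ is the only invariant law of $P$. Then tightness, consistency and complete consistency are equivalent. In particular, if $\Omega$ is compact, every run is consistent.*

By Pinsker's inequality, (a) bounds the asymptotic bias even when $\Lambda>0$:
$$\|\mu-\pi\|_{TV}\le\sqrt{ks\Lambda/2}+\sup_x\|P^k(x,\cdot)-\pi\|_{TV}.$$

### Random walk Metropolis

Let $\Omega$ be the closed support of $\pi$, and assume the following.

- **(M1)** The target $\pi$ has a locally bounded density $p$ on $\mathbb R^s$. It vanishes off $\Omega$, and is continuous and positive at Lebesgue-almost every point of $\Omega$.
- **(M2)** The increment generator $\psi:(0,1)^{d-1}\to\mathbb R^s$ is Borel and almost everywhere continuous. It generates a symmetric density that is positive near $0$.
- **(M3)** Either $\Omega$ is connected or the increment density is positive everywhere.

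For $u=(v,w)\in(0,1)^d$ put $y=x+\psi(v)$. Set $\phi(x,u)=y$ if $p(y)>0$ and $wp(x)\le p(y)$, and $\phi(x,u)=x$ otherwise. Condition (M3) serves only to make the chain $\pi$-irreducible, so that $\pi$ is its unique invariant law [MT, Chapter 10].

Call a driver *tame* if
$$\sup_n\frac1n\sum_{i=1}^n b(u_i)<\infty,\qquad b(u)=\sum_{j=1}^d\log\frac1{u^{(j)}(1-u^{(j)})}.$$
For example, a driver is tame if each coordinate in row $n$ runs through $1/(n+1),\dots,n/(n+1)$ in some order.

**Theorem 2.** *Assume (M1)–(M3).*

*(a) A CUD-driven run is consistent if and only if it is tight.*

*(b) If $\Omega$ is bounded, every CUD-driven run is consistent.*

*(c) Suppose that $p=e^{-\mathcal E}$ with $\mathcal E\in C^1(\mathbb R^s)$, and*
$$
\lim_{|x|\to\infty}\frac{\langle\nabla\mathcal E(x),x\rangle}{|x|}=\infty,\qquad
\liminf_{|x|\to\infty}\frac{\langle\nabla\mathcal E(x),x\rangle}{|\nabla\mathcal E(x)|\,|x|}>0. \tag{1}
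$$
*Then every run with a tame CUD driver is consistent.*

*(d) If $p>0$ on $\mathbb R^s$ and $\psi$ is unbounded, then for every $x_0$ some CUD sequence gives $|x_i|\to\infty$.*

Part (b) covers every positive Riemann integrable density on a box. Conditions (1) are those of Jarner and Hansen [JH] for geometric ergodicity. They hold for nondegenerate Gaussians, and whenever $\mathcal E$ is strongly convex with Lipschitz gradient.

### Sharpness and a converse

**Theorem 3.**

*(a) For every $s\ge1$ and $\beta>1$ there is an update on $[0,1]^s$ satisfying (A) and (B), with $\Lambda=\log\beta$ and $P(x,\cdot)=\pi$ for all $x$, that has the following property. From every $x_0$, some CUD sequence gives $\mu_n\to\mu$ with $\mathrm{KL}(\mu\|\mu P)=s\Lambda$.*

*(b) Let $\Omega\subset\mathbb R^s$ be a compact connected smooth submanifold without boundary. Let $u\mapsto\phi(\cdot,u)$ be continuous from $[0,1]^d$ into the $C^2$ diffeomorphisms of $\Omega$, and suppose that it does not depend on the last coordinate of $u$. Suppose that $P$ has a unique invariant law $\pi$, absolutely continuous with respect to volume. Then all runs driven by CUD sequences are completely consistent if and only if $\Lambda=0$.*

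Any update can be given an unused input coordinate, and this does not change $\Lambda$. It corresponds to drawing one extra uniform per step for another purpose, such as a predictive simulation.

## 3. Proof of Theorem 1

### Limit processes

Suppose that $\mu_n\to\mu$ along a subsequence. Extend each row of the driver arbitrarily, and let $T_n$ be uniform on $\{0,\dots,n-1\}$. Consider the random sequence $(x_{T_n+k},u_{T_n+k+1})_{k\ge0}$. Each coordinate is tight along the subsequence. So a further subsequence converges in law to some $(X_k,U_{k+1})_{k\ge0}$, which we call a *limit process*.

Replacing $T_n$ by $T_n+1$ changes its law by $1/n$ in total variation, so the limit process is stationary. Also $X_k\sim\mu$, and the CUD property makes the $U_k$ independent and uniform. We do not yet know that $X_0$ is independent of the future inputs.

Let $\Gamma$ be the closure of the graph of $\phi$ in $\Omega\times\mathsf U\times\Omega$. The portmanteau theorem gives
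$$(X_{k-1},U_k,X_k)\in\Gamma\quad\text{a.s.}\tag{2}$$
Under (A), a point $(x,u,y)\in\Gamma$ with $u\in G$ has $y=g_j(x,u)$ for some $j$. Indeed, any approximating sequence in the graph has a subsequence on a single branch, and that branch is continuous at $(x,u)$. Thus
$$X_k\in\{g_j(X_{k-1},U_k):1\le j\le J\}\quad\text{a.s.}\tag{3}$$
If $(x,u)$ is decided, then $\phi$ is continuous there, and so $y=\phi(x,u)$.

### An information bound

**Lemma 4.** *Let $(C_{k-1},W_k)_{k\ge1}$ be stationary, with $C_k$ in a countable set and the $W_k$ independent with law $\nu$. Let $r(c,w,c')\ge0$ be measurable with $\sum_{c'}r(c,w,c')\le1$. Then for every bounded measurable $h$,*
$$\mathbb E\,h(C_0,W_1)-\log\mathbb E\!\int e^{h(C_0,w)}\nu(dw)\le-\mathbb E\log r(C_0,W_1,C_1).$$

*Proof.* We may assume that the right side is finite. Put $q(c,w)=e^{h(c,w)}/\int e^{h(c,\cdot)}d\nu$. For each fixed $c_0$ let
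$$Z_n(c_0)=\sum_{c_1,\dots,c_n}\ \prod_{k=1}^n q(c_{k-1},W_k)\,r(c_{k-1},W_k,c_k).$$
Sum over $c_n$, integrate over $W_n$, and repeat. This gives $\mathbb EZ_n(c_0)\le1$. By Markov's inequality and Borel–Cantelli, almost surely, for every $c_0$, we have $Z_n(c_0)\le n^2$ for all large $n$.

The variables
$$\xi_k=\log q(C_{k-1},W_k)+\log r(C_{k-1},W_k,C_k)$$
are stationary and integrable, and $\exp(\xi_1+\dots+\xi_n)$ is one term of $Z_n(C_0)$. Hence $\limsup n^{-1}\sum_{k\le n}\xi_k\le0$ almost surely. Birkhoff's theorem gives $\mathbb E\xi_1\le0$. Finally, $\mathbb E\log\int e^{h(C_0,\cdot)}d\nu\le\log\mathbb E\int e^{h(C_0,\cdot)}d\nu$ by Jensen's inequality. ∎

For a limit process define the mutual information
$$I_m=I(X_0;U_1,\dots,U_m)=\mathrm{KL}\big(\mathrm{law}(X_0,U_1,\dots,U_m)\,\|\,\mu\otimes\lambda^m\big).$$

**Proposition 5.** *Assume (A).*

*(i) The law of $(X_0,U_1)$ is absolutely continuous with respect to $\mu\otimes\lambda$.*

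*(ii) If $\mu\otimes\lambda$-almost every pair is decided, then $X_k=\phi(X_{k-1},U_k)$ almost surely and $I_k\le ks\Lambda$, for every $k\ge1$.*

*Proof.* Fix $m$. For $\delta>0$ let $\mathcal A$ be a maximal $\delta$-separated subset of $\Omega$. Let $[x]$ be a nearest point of $\mathcal A$, with ties broken by a fixed order, so that $|[x]-x|\le\delta$. Comparing volumes shows that
$$\text{a closed ball of radius }\rho\delta\text{ contains at most }(2\rho+1)^s\text{ points of }\mathcal A.\tag{4}$$

We apply Lemma 4 to $C_k=[X_{km}]$ and $W_k=(U_{(k-1)m+1},\dots,U_{km})$, with $h$ bounded and continuous on $\Omega\times\mathsf U^m$. As $\delta\to0$ along a sequence, $C_0\to X_0$. The Donsker–Varadhan formula states that
$$\mathrm{KL}(\alpha\|\alpha')=\sup_{h\in C_b}\Big\{\int h\,d\alpha-\log\int e^h\,d\alpha'\Big\}.$$
Therefore, for any kernels $r_\delta$ as in the lemma,
$$I_m\le\limsup_{\delta\to0}\big(-\mathbb E\log r_\delta(C_0,W_1,C_1)\big).\tag{5}$$

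*Step 1: a crude bound.* For $c\in\mathcal A$ let $S_1(c,u)$ consist of the points of $\mathcal A$ within $2L(u)\delta$ of some $g_j(c,u)$. By (3), $[X_k]\in S_1([X_{k-1}],U_k)$ almost surely. By (4), $S_1(c,u)$ has at most $J(5L(u))^s$ elements.

Let $S(c,\mathbf u)$ be the set of endpoints $c_m$ of sequences with $c_0=c$ and $c_k\in S_1(c_{k-1},u_k)$. Then $C_1\in S(C_0,W_1)$ almost surely, and
$$\#S(c,\mathbf u)\le N(\mathbf u):=\prod_{k=1}^mJ(5L(u_k))^s .$$
The function $N$ does not depend on $\delta$, and $\log N$ is integrable. Taking $r_\delta=\mathbf 1\{c'\in S(c,\mathbf u)\}/N(\mathbf u)$ in (5) gives $I_m<\infty$. This proves (i).

*Step 2: a refined bound.* Assume the hypothesis of (ii). By (i) and stationarity, every pair $(X_{k-1},U_k)$ is almost surely decided. So (2) gives $X_k=\phi(X_{k-1},U_k)$.

Choose a finite Borel function $\bar L\ge L_m$ with the same logarithmic integral. Let $S'(c,\mathbf u)$ consist of the points of $\mathcal A$ within $3\bar L(\mathbf u)\delta$ of $\phi_m(c,\mathbf u)$. By (4) it has at most $(7\bar L(\mathbf u))^s$ elements.

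Almost surely $(X_0,W_1)$ is decided. So for all sufficiently small $\delta$,
$$|\phi_m([X_0],W_1)-X_m|\le2\bar L(W_1)\delta,$$
and then $C_1\in S'(C_0,W_1)$. Now take
$$r_\delta(c,\mathbf u,c')=\frac{\mathbf 1\{c'\in S'(c,\mathbf u)\}}{2(7\bar L(\mathbf u))^s}+\frac{\mathbf 1\{c'\in S(c,\mathbf u)\}}{2N(\mathbf u)} .$$
Almost surely,
$$-\log r_\delta(C_0,W_1,C_1)\le\log2+s\log(7\bar L(W_1))+\mathbf 1\{C_1\notin S'(C_0,W_1)\}\log N(W_1).$$
The expectation of the last term tends to $0$ by dominated convergence. Thus (5) gives
$$I_m\le\log(2\cdot7^s)+s\int\log L_m\,d\lambda^m.\tag{6}$$

*Step 3: removing the constant.* Write $\mathbf U=(U_1,\dots,U_a)$ and $\mathbf U'=(U_{a+1},\dots,U_{a+k})$. These blocks are independent, and $X_a$ is a function of $(X_0,\mathbf U)$. The chain rule and data processing give
$$I_{a+k}=I_a+I(X_0;\mathbf U'\mid\mathbf U)=I_a+I(X_0,\mathbf U;\mathbf U')\ge I_a+I(X_a;\mathbf U')=I_a+I_k .$$
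Hence $\lfloor m/k\rfloor I_k\le I_m$. Divide (6) by $m$ and take the liminf to get $I_k\le ks\Lambda$. ∎

### Conclusion of the proof

By (B) and Fubini's theorem, Proposition 5(ii) applies to every limit process. The map $\phi_k$ sends the law of $(X_0,U_1,\dots,U_k)$ to $\mu$, and sends $\mu\otimes\lambda^k$ to $\mu P^k$. Data processing gives $\mathrm{KL}(\mu\|\mu P^k)\le I_k\le ks\Lambda$. This proves (a).

For (b), suppose that the run is tight. Every subsequence then has a further subsequence with a limit process. By (a), $\mu=\mu P$, so $\mu=\pi$. Since $I_m=0$, the law of $(X_0,U_1,\dots,U_m)$ is $\pi\otimes\lambda^m$. So the run is completely consistent. Complete consistency implies consistency, which implies tightness by Prokhorov's theorem. ∎

## 4. Proof of Theorem 2

**Parts (a) and (b).** Assumption (A) holds with branches $x$ and $x+\psi(v)$ and with $L=1$. Hence $\Lambda=0$.

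Let $\Omega_+$ be the set where $p$ is continuous and positive. The set $D=\Omega\setminus\Omega_+$ is Lebesgue null. Fix $x\in\Omega_+$. Almost every $v$ is a continuity point of $\psi$ with $y=x+\psi(v)\notin D$. If $y\notin\Omega$, all nearby proposals are rejected. If $y\in\Omega_+$, the pair $(x,u)$ is decided unless $w=p(y)/p(x)$. So (B) holds at every $x\in\Omega_+$.

It therefore suffices to show that $\mu(D)=0$ for every limit process. Proposition 5(ii) then applies, and we conclude as in Theorem 1(b).

Write $U_k=(V_k,W_k)$. By Proposition 5(i), the proposal $X_{k-1}+\psi(V_k)$ almost surely avoids $D$. By (3), $X_k\in D$ then forces $X_k=X_{k-1}$. So the events $\{X_k\in D\}$ decrease, up to null sets. They have equal probabilities, and hence $(X_k)$ is almost surely constant on $\{X_0\in D\}$.

Now take any $x\in\Omega$. Since $x$ is in the support of $\pi$, (M2) provides a continuity point $v_0$ of $\psi$ with $y_0=x+\psi(v_0)\in\Omega_+\setminus\{x\}$. The density is bounded above near $x$ and bounded away from zero near $y_0$. Taking $v$ near $v_0$ and $w$ small gives a nonempty open set $O_x\subseteq\mathsf U$ of inputs that move every state near $x$ by at least $|y_0-x|/2$. Thus $(x,u,x)\notin\Gamma$ for all $u\in O_x$.

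Almost surely $(U_k)$ is dense in $\mathsf U$, and so meets every $O_x$. By (2), $(X_k)$ is almost surely not constant. Hence $\mu(D)=0$, which proves (a). Part (b) follows because $\Omega$ is then compact.

**Part (c).** We prove tightness, using descent cones as in [JH].

The acceptance rule gives $\mathcal E(x_i)-\mathcal E(x_{i-1})\le\log(1/w_i)$, and $\mathcal E$ is bounded below by (1). Tameness therefore bounds the total descent:
$$\sum_{i=1}^n\big(\mathcal E(x_{i-1})-\mathcal E(x_i)\big)^+\le\mathcal E(x_0)-\inf\mathcal E+\sum_{i=1}^n\log\frac1{w_i}\le Kn,\tag{7}$$
with $K$ independent of $n$.

Choose $\eta\in(0,1)$ with $\langle\nabla\mathcal E(y),y/|y|\rangle\ge\eta|\nabla\mathcal E(y)|$ for large $|y|$. Choose $r>0$ so that the increment density is positive on the ball of radius $2r$ about $0$. Call a block of increments $(z_1,\dots,z_m)$ *good* if
$$\max_k|z_k|<M\qquad\text{and}\qquad\max_{|e|=1}\min_k|z_k+re|<\eta r/4 .$$
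This is an open condition. Given $\varepsilon>0$, it holds with probability greater than $1-\varepsilon$ for independent increments, once $m$ and then $M$ are large. Since $\psi$ is almost everywhere continuous and the driver is CUD, good blocks have lower frequency at least $1-\varepsilon$.

Suppose that $|x_i|>R$ and that the block following time $i$ is good. Put $e=x_i/|x_i|$ and choose $k$ with $|z_k+re|<\eta r/4$. Every point $y$ of the segment from $x_{i+k-1}$ to $x_{i+k-1}+z_k$ lies within $mM$ of $x_i$. For large $R$ this gives $\big|z_k+ry/|y|\big|<\eta r/2$, and so
$$\langle\nabla\mathcal E(y),z_k\rangle\le-\frac{\eta r}2|\nabla\mathcal E(y)|\le-a(R),\qquad a(R):=\frac{\eta r}2\inf_{|y|\ge R-mM}|\nabla\mathcal E(y)|.$$
By (1), $a(R)\to\infty$. Step $i+k$ is therefore accepted, and it lowers $\mathcal E$ by at least $a(R)$.

By (7) there are at most $Kn/a(R)$ such steps, and each belongs to at most $m$ blocks. Hence
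$$\limsup_n\mu_n\{|x|>R\}\le\varepsilon+mK/a(R).$$
Let $R\to\infty$ and then $\varepsilon\to0$. The run is tight, so (a) applies.

**Part (d).** Start with any CUD sequence in $(0,1)$. For $k=1,2,\dots$ in turn, alter the input at time $2^k$. Choose $v_{2^k}$ so that the proposal has norm at least $k+\sum_{2^k<i<2^{k+1}}|\psi(v_i)|$, and choose $w_{2^k}$ small enough for acceptance. Then $|x_i|\ge k$ for $2^k\le i<2^{k+1}$. The altered terms have density zero, so the sequence is still CUD. ∎

## 5. Proof of Theorem 3

### Part (a)

Take $\Omega=\mathsf U=[0,1]^s$ and $\phi(x,u)=\{\beta x+u\}$, the coordinatewise fractional part. The branches are finitely many integer translates of $\beta x+u$. So (A) and (B) hold, $\Lambda=\log\beta$, and $P(x,\cdot)=\lambda$.

Let $Y_0,Y_1,\dots$ be independent and uniform on $[0,1)^s$. Put
$$x_i=Y_i/\beta,\qquad u_i=\{Y_i/\beta-Y_{i-1}\}.$$
Then $x_i=\phi(x_{i-1},u_i)$. Conditionally on $Y_i,Y_{i+1},\dots$, the variable $u_i$ is uniform. It is therefore independent of $u_{i+1},u_{i+2},\dots$, so the $u_i$ are independent and uniform.

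Almost surely their coordinates form a CUD sequence, and $\mu_n$ converges to the uniform law $\mu$ on $[0,1/\beta]^s$. For this law $\mathrm{KL}(\mu\|\mu P)=s\log\beta$. Changing $u_1$ accommodates any prescribed $x_0$. ∎

### Part (b)

Assumptions (A) and (B) hold with one branch, so sufficiency follows from Theorem 1. For necessity we use two published results.

- **Pesin's formula for random maps** ([LY]; [LQ, Chapter IV]). Consider i.i.d. $C^2$ diffeomorphisms of a compact manifold, with the maps and their inverses bounded in $C^2$. If $\pi$ is an absolutely continuous stationary law, then $h=\int\sum_j\chi_j^+\,d\pi$. Here $\chi_1\ge\chi_2\ge\cdots$ are the Lyapunov exponents, and
$$h=\sup_{\mathcal Q}\lim_{n}\frac1nH\big(\mathcal Q(X_0),\dots,\mathcal Q(X_{n-1})\mid U\big).$$
The supremum is over finite Borel partitions, $H$ is Shannon entropy, and the chain starts from $X_0\sim\pi$ independent of its inputs $U$.
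- **Sudakov's inequality** [LT, Theorem 3.18]. Let $\gamma$ be standard normal in $\mathbb R^n$, and let $N(T,a)$ be the number of balls of radius $a$ needed to cover a bounded set $T\subset\mathbb R^n$. Then $a\sqrt{\log N(T,a)}\le C\,\mathbb E\sup_{t\in T}\langle t,\gamma\rangle$, with $C$ universal.

Assume that all runs driven by CUD sequences are completely consistent. Let $U=(U_1,U_2,\dots)$ be i.i.d. uniform. We show that $\Lambda\le h$ and $h=0$.

*Step 1: uniformity in the starting point.* We claim that for every continuous $F$ on $\Omega\times\mathsf U^m$,
$$\frac1n\,\mathbb E\max_x\sum_{i=0}^{n-1}F(\phi_i(x,U),U_{i+1},\dots,U_{i+m})\longrightarrow\int F\,d(\pi\otimes\lambda^m).\tag{8}$$

Choose a starting point, measurably in $U$, at which the sum is within $1$ of its maximum. Shift the resulting state and input sequence by an independent uniform time in $\{0,\dots,n-1\}$. By compactness, every subsequence has a further subsequence that converges in law. Any limit $(X_k,U'_{k+1})_{k\ge0}$ is stationary, has i.i.d. uniform inputs, and satisfies $X_k=\phi(X_{k-1},U'_k)$.

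Almost every realization of this limit is a run driven by a CUD sequence. By assumption, its time averages of $F$ converge to the right side of (8). Taking expectations and using stationarity shows that $\mathbb EF(X_0,U_1',\dots,U_m')$ equals that right side. This proves (8).

*Step 2: $\Lambda\le h$.* We use the standard argument for semi-uniform subadditive theorems (compare [StS]). Let $F_m=\log^+\|D_x\phi_m\|$ and $K=\max F_1$. The functions $F_m$ are continuous, nonnegative and subadditive along runs, and $\log L_n=\max_xF_n$.

Split $n$ steps into blocks of length $m$ and average over the $m$ possible offsets. This gives
$$F_n(x,U)\le2mK+\frac1m\sum_{i=0}^{n-1}F_m(\phi_i(x,U),U_{i+1},\dots,U_{i+m}).$$
By (8), $\Lambda\le m^{-1}\int F_m\,d(\pi\otimes\lambda^m)$. As $m\to\infty$, $F_m/m$ converges boundedly almost everywhere to $\chi_1^+$. Pesin's formula gives $\Lambda\le\int\chi_1^+d\pi\le h$.

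*Step 3: there are few orbits.* Write $U_i=(V_i,W_i)$, where $W_i$ is the unused coordinate. The variables $\gamma_i=\Phi^{-1}(W_i)$ are i.i.d. standard normal and independent of $V=(V_i)$. For a coordinate function $f$ on $\Omega$, put
$$T_f(V)=\{(f(\phi_i(x,V)))_{0\le i<n}:x\in\Omega\}\subset\mathbb R^n.$$

Apply (8) to the product of $f(x)$ and the truncation of $\Phi^{-1}(w)$ to $[-c,c]$. This function is continuous and has integral zero. Removing the truncation changes the left side of (8) by at most $\|f\|_\infty\mathbb E(|\gamma_1|-c)^+$. Letting $c\to\infty$ gives
$$\mathbb E\sup_{t\in T_f(V)}\langle t,\gamma\rangle=o(n).$$

Fix $\varepsilon>0$ and put $N_f=N(T_f(V),\varepsilon\sqrt n)$. Sudakov's inequality, applied conditionally on $V$, gives $\mathbb E\sqrt{\log N_f}=o(\sqrt n)$. A grid cover gives $\log N_f\le C_\varepsilon n$. Hence $\mathbb E\log N_f=o(n)$.

Combining the $s$ coordinates, we can cover the orbits of length $n$ by $M(V)$ balls of radius $\varepsilon\sqrt{sn}$ in $\mathbb R^{sn}$, with $\mathbb E\log M(V)=o(n)$. Using open balls with rational centres makes the cover measurable in $V$.

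*Step 4: $h=0$.* Fix a partition $\mathcal Q$ with $k$ atoms, and fix $\eta\in(0,1/4)$. Choose compact subsets of the atoms with total $\pi$-measure greater than $1-\eta$. Their mutual distances exceed some $2\theta>0$. In Step 3 take $\varepsilon$ with $s\varepsilon^2/\theta^2\le\eta$.

Start the chain from $X_0\sim\pi$, independent of $U$. Let $(\hat X_i)_{i<n}$ be the centre of the first ball that contains its orbit. Guess $\mathcal Q(X_i)$ by choosing the compact set nearest to $\hat X_i$. The guess is correct if $X_i$ lies in one of the compact sets and $|X_i-\hat X_i|\le\theta$. So the error probability, averaged over $i$, is at most $\eta+s\varepsilon^2/\theta^2\le2\eta$.

Fano's inequality and concavity of the binary entropy $H_2$ now give
$$H\big(\mathcal Q(X_0),\dots,\mathcal Q(X_{n-1})\mid U\big)\le\mathbb E\log M(V)+n\big(H_2(2\eta)+2\eta\log k\big).$$
Divide by $n$, let $n\to\infty$, and then let $\eta\to0$. Thus $h=0$, and Step 2 gives $\Lambda=0$. ∎

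## 6. The earlier hypotheses and further samplers

### Coupling and contraction imply $\Lambda=0$

**Proposition 6.** *Assume (A) and (B).*

*(i) Suppose that, in some fixed norm, every branch is $\ell(u)$-Lipschitz, where $\log^+\ell$ is integrable and $\int\log\ell\le0$. Then $\Lambda=0$.*

*(ii) If there is a coupling region, then $\Lambda=0$ and every CUD-driven run is tight.*

*Proof.* (i) Equivalence of norms gives $\log L_m\le C+(\sum_k\log\ell(u_k))^+$. Apply the $L^1$ law of large numbers, first truncating $\log\ell$ from below if its integral is $-\infty$.

(ii) The region contains a nonempty open set $O$. If some $u_k\in O$, then $\phi_m(\cdot,\mathbf u)$ is constant and $L_m(\mathbf u)=1$. Hence
$$\int\log L_m\,d\lambda^m\le m(1-\lambda(O))^{m-1}\int\log L\,d\lambda,$$
so $\Lambda=0$.

By (B), $\phi_m(x_0,\cdot)$ is almost everywhere continuous. So the empirical laws of the points $\phi_m(x_0,u_{i+1},\dots,u_{i+m})$ converge, and are tight. These points equal $x_{i+m}$ except for indices of upper frequency at most $(1-\lambda(O))^m$. Let $m\to\infty$. ∎

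Within the class (A)–(B), Theorem 1 therefore recovers the coupling theorem of [CDO]. It also recovers the finite state theorem: take constant branches, so that (B) becomes Jordan measurability of the transition sets.

Part (i) allows both equality in $\int\log\ell\le0$ and jumps between branches. It applies to any Metropolis–Hastings update with a continuous acceptance probability and a continuous proposal map that is non-expansive in $x$. Examples include preconditioned Crank–Nicolson proposals for positive continuous densities. They also include Langevin proposals $x-t\nabla\mathcal E(x)+\sqrt{2t}\,\Phi^{-1}(v)$ with $\mathcal E$ convex, $\nabla\mathcal E$ $M$-Lipschitz and $t\le2/M$. For these samplers, escape of mass is the only way a CUD-driven run can fail.

### Tightness cannot be omitted

**Proposition 7.** *The Gibbs sampler for a standard bivariate normal law with correlation $\rho\in(0,1)$ is a counterexample to [CDO, Theorem 4] as stated.*

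*Proof.* With $\sigma=\sqrt{1-\rho^2}$, the update $x\mapsto y$ is
$$y^{(1)}=\rho x^{(2)}+\sigma\Phi^{-1}(u^{(1)}),\qquad y^{(2)}=\rho y^{(1)}+\sigma\Phi^{-1}(u^{(2)}).$$
Set $\Phi^{-1}(0)=\Phi^{-1}(1)=0$. The update is $\rho$-Lipschitz in the maximum norm, and its displacement from any fixed point has all moments. The difference $\phi_m(x,\mathbf u)-\phi_m(\hat x,\mathbf u)$ does not depend on $\mathbf u$, so each set $\mathcal B_m(x,\hat x)$ of [CDO] is empty or the whole cube. The Rosenblatt–Chentsov maps are continuous on the open cube, so the sampler is regular. Thus all hypotheses on the update hold.

Take a sequence whose star discrepancies satisfy $D_n^{*d_n}\to0$ whenever $d_n=O(\log n)$. Such sequences exist [CDO, Section 3.4]. For $k=1,2,\dots$ in turn, move $u^{(2)}_{2^k}$ so close to $1$ that $x_i^{(2)}>k$ for $2^k\le i<2^{k+1}$. This is possible because $x_i^{(2)}$ is affine in $\Phi^{-1}(u^{(2)}_{2^k})$ with positive slope.

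These changes alter $D_n^{*d_n}$ by $O(d_n\log(nd_n)/n)\to0$. So the hypothesis on the driver still holds, but $|x_i|\to\infty$. ∎

The proof in [CDO] uses a coupling estimate for fixed starting points as though it were uniform in those points. Theorem 1 and Proposition 6(i) give a corrected statement for updates satisfying (A) and (B). It requires tightness, but needs neither the strengthened CUD condition nor measurability of the sets $\mathcal B_m$.

### The probit Gibbs sampler

Consider probit regression with a flat prior. Let $A$ be the design matrix with row $i$ multiplied by $2Y_i-1$, where $Y_i\in\{0,1\}$ is the response. Assume that no $\beta\ne0$ has $A\beta\ge0$ coordinatewise. Then $A$ has full column rank and the posterior is proper.

**Proposition 8.** *For the probit Gibbs sampler of [CDO, Section 6.2], the coefficient chain is consistent for every tame CUD driver and every starting point.*

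*Proof.* The update is
$$\beta'=(A^{\mathsf T}A)^{-1}A^{\mathsf T}T+(A^{\mathsf T}A)^{-1/2}\xi .$$
Here $\xi$ consists of normal quantiles of input coordinates, and
$$T_i=\tau((A\beta)_i,\tilde u_i),\qquad \tau(t,v)=t-\Phi^{-1}((1-v)\Phi(t))\ge0,$$
where $\tilde u_i=u^{(i)}$ if $Y_i=1$ and $\tilde u_i=1-u^{(i)}$ otherwise.

The function $\kappa=\Phi'/\Phi$ is positive and decreasing. As in [CDO], this gives $\partial_t\tau=1-\kappa(t)/\kappa(t-\tau)\in[0,1)$. Since $A(A^{\mathsf T}A)^{-1}A^{\mathsf T}$ is an orthogonal projection, the update is non-expansive in the norm $\|\beta\|=|A\beta|$. It is also continuous. So (A) and (B) hold and $\Lambda=0$. The transition density is positive, so the invariant law is unique.

For tightness we use a drift bound in the spirit of Roy and Hobert [RH]. By compactness of the unit sphere and the assumption on $A$, there is $\rho<1$ with $|(A\beta)^+|\le\rho|A\beta|$ for all $\beta$. Also $\tau(t,v)\le t^++\tau(0,v)$. The Gaussian tail bound then gives
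$$\|\beta'\|\le|T|+|\xi|\le\rho\|\beta\|+Cb(u).$$
Summing over the run,
$$(1-\rho)\sum_{i=1}^n\|\beta_i\|\le\|\beta_0\|+C\sum_{i=1}^nb(u_i)=O(n).$$
The run is tight by Markov's inequality, and Theorem 1(b) applies. ∎

## 7. Scope

We prove no convergence rates. Theorem 1 assumes branches that are Lipschitz in a norm, so the coupling theorem of [CDO] is still needed for non-Lipschitz updates. The necessity of $\Lambda=0$ is proved only in the setting of Theorem 3(b), and only for complete consistency.
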